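\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\vZ}{\boldsymbol{Z}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

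\title[Time-dependent networks of reinforced processes]{Networks of reinforced stochastic processes: synchronization under time-dependent interaction and agent-dependent reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many reinforced stochastic processes whose interaction matrix may change arbitrarily at every step and whose reinforcement sequences may differ from agent to agent. For a common reinforcement sequence we prove, with no assumption on that sequence or on the matrices, that the system synchronizes almost surely \emph{if and only if} the backward products of its mean matrices are ergodic. The synchronization theorem of Aletti, Crimaldi and Ghiglietti is the case of a constant irreducible matrix. For agent-dependent sequences the equivalence can fail, and we find the \emph{exact} condition on the smallest and the largest reinforcement under which it holds on every network. Without this condition we still characterize synchronization in probability. We also characterize, by a deterministic series test, almost sure synchronization toward a limit that is not concentrated on $\{0,1\}$.
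\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Agents who tend to repeat their past choices, and who also imitate one another, often end up with the same behavior. Networks of reinforced stochastic processes \cite{ACG17,CDLM} are a basic model of this phenomenon. In their usual form the network never changes and all agents give the same weight to new experience. This paper removes both restrictions.

Let $V=\{1,\dots,N\}$, $N\ge2$, be the set of agents. For each $n\geq 0$ we are given a deterministic non-negative \emph{interaction matrix} $W_n$ with $W_n^\top\vone=\vone$, and we write $P_n=W_n^\top$. Agent $l$ has a deterministic \emph{reinforcement sequence} $(r_{n,l})_n$ with values in $(0,1)$. The \emph{inclinations} $\vZ_n\in[0,1]^N$ and the \emph{actions} $\vX_n\in\{0,1\}^N$ evolve as follows. Given $\cF_n=\sigma(\vZ_0,\vX_1,\dots,\vX_n)$, the coordinates of $\vX_{n+1}$ are independent, and
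\begin{equation}\label{eq:model}
\EE[\vX_{n+1}\mid\cF_n]=\vp_n:=P_n\vZ_n,\qquad
Z_{n+1,l}=(1-r_{n,l})Z_{n,l}+r_{n,l}X_{n+1,l}.
\end{equation}

\begin{definition}
Put $\osc(x)=\max_lx_l-\min_lx_l$. The system \emph{synchronizes almost surely} (respectively, \emph{in probability}) if $\osc(\vZ_n)\to0$ almost surely (respectively, in probability).
\end{definition}

Aletti, Crimaldi and Ghiglietti \cite{ACG} settled the case in which $W_n=W$ is constant and irreducible and $r_{n,l}=r_n$. For a non-trivial initial condition, almost sure synchronization is equivalent to $\sum_nr_n=\infty$ if $W$ is aperiodic, and to $\sum_nr_n(1-r_n)=\infty$ if $W$ is periodic. Their proof decomposes $\vZ_n$ along the generalized eigenspaces of $W^\top$. No such decomposition exists for \eqref{eq:model}, but one can still form the \emph{mean matrices} and their backward products,
\[
A_n=I-D_n+D_nP_n,\qquad A_{n,m}=A_{n-1}\cdots A_m,\qquad A_{m,m}=I,
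\]
where $D_n=\operatorname{diag}(r_{n,1},\dots,r_{n,N})$. These matrices are stochastic and $\EE[\vZ_n\mid\cF_m]=A_{n,m}\vZ_m$. The sequence $(A_n)_n$ is called \emph{ergodic} if
\begin{equation}\tag{E}\label{E}
\lim_{n\to\infty}\osc(A_{n,m}x)=0\qquad\text{for all } m\ge0,\ x\in\mathbb R^N .
\end{equation}
We address two questions:
\begin{itemize}
\item[(1)] Is ergodicity of the mean matrices equivalent to almost sure synchronization?
\item[(2)] When it is not, what is the right criterion?
\end{itemize}

For a common reinforcement sequence the answer to (1) is always yes (Theorem~\ref{thm:common}). The matrices need not be irreducible, converge, share an eigenvector, or have their positive entries bounded below. The sequence $(r_n)_n$ need not be square summable or even tend to zero.

For agent-dependent sequences the answer can be no. Put
\[
s_n=\min_lr_{n,l},\qquad R_n=\max_lr_{n,l},
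\]
and let $(U_n)_n$ be the inclination of one isolated agent (the model with $N=1$) with reinforcement sequence $(s_n)_n$ and $U_0=1/2$. The equivalence in (1) holds for all systems with given $(s_n)_n$ and $(R_n)_n$ if and only if
\begin{equation}\tag{B}\label{B}
\sum_nR_n^2\,U_n(1-U_n)<\infty\qquad\text{almost surely}
\end{equation}
(Theorems~\ref{thm:main} and~\ref{thm:sharp}). We call \eqref{B} the \emph{balance condition}. It is equivalent to the convergence of explicit deterministic series (Proposition~\ref{prop:B}).

The answer to (2) depends on a series $\Gamma$, defined in \eqref{eq:Gamma}, which measures how much noise reaches the common limit. It involves a variance condition \eqref{Q}, a large deviation series test \eqref{T} and a coalescence condition \eqref{C}, all stated in Section~\ref{sec:general}. Table~\ref{tab} collects the results. Its last cell is the only one in which we do not have a necessary and sufficient condition.

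\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
 & synchronization in probability & almost sure synchronization\\
\hline\hline
\eqref{E} fails & no & no\\ \hline
\eqref{E} and \eqref{B} & yes & yes\\ \hline
\eqref{E} and $\Gamma<\infty$ & iff \eqref{Q} & iff \eqref{T}\\ \hline
\eqref{E} and $\Gamma=\infty$ & iff \eqref{C} & \eqref{C} necessary; \eqref{B} or \eqref{T} sufficient\\ \hline
\end{tabular}
\medskip
\caption{Synchronization of \eqref{eq:model} for a non-trivial initial condition (Assumption~\ref{ass}). Condition \eqref{B} is automatic when $R_n=O(s_n)$.}
\label{tab}
\end{table}

The criteria give explicit answers for constant matrices too. For instance, let $W$ be irreducible and let $r_{n,l}=c_l(n+1)^{-\gamma_l}$ with $\gamma_1\ge\dots\ge\gamma_N\ge0$. Then the system synchronizes almost surely exactly when $\gamma_2\le1$ and, in addition, $\gamma_N>0$ or $\gamma_1\le1/2$ (Corollary~\ref{cor:power}).

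\subsection*{Literature review}
Synchronization of P\'olya urns with mean-field interaction was proved in \cite{DLM}, and extended to more general reinforcement sequences in \cite{CDLM}. The network model comes from \cite{ACG17}, where $W$ is diagonalizable and $r_n\sim cn^{-\gamma}$ with $1/2<\gamma\le1$. The work closest to ours is \cite{ACG}. In its setting, the companion paper \cite{ACGpol} shows that the common limit is almost surely $0$ or $1$ exactly when $\sum_nr_n^2=\infty$. Our series $\Gamma$ takes over the role of $\sum_nr_n^2$.

Yang, Jiang, Hu and Bai \cite{YJHB} prove synchronization and central limit theorems for a constant hierarchical (reducible) matrix, again with $r_n\sim cn^{-\gamma}$ and $1/2<\gamma\le1$. Node-dependent and edge-dependent reinforcement rules are studied in \cite{KS,DKS}, on fixed graphs and with steps of order $1/n$. Interaction matrices that converge to a limit are discussed for Friedman urns in \cite[Section~6.1]{AG}.

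When $W$ and the reinforcement are both constant, $\vp_n$ is the random actions model of Leshem and Scaglione \cite{LS}, who also consider random interactions. Abrahamsson, Danev and Larsson \cite{ADL} prove almost sure consensus for that model, including reducible networks. For consensus algorithms with additive noise, the link between ergodic backward products and mean square consensus is due to Huang \cite{Huang}. For ergodicity itself see \cite{CS,Seneta,TN}.

Our proofs adapt several known ideas. The reduction of an almost sure limit to finitely many systems of blocks comes from the theory of operator-normed sums of Buldygin, Solntsev and Koval \cite{BS,BK}, and \eqref{T} is a test of the Prokhorov type used there. We prove the version that we need (Lemma~\ref{lem:blocks}). The dual particle system is a variant of the classical duals of the voter model \cite{HL} and of generalized Fleming--Viot processes \cite{BLG}. The sequence $\lambda_n(\theta)$ below is modeled on Grey's normalization of continuous-state branching processes \cite{Grey}. The splitting of coefficients in Lemma~\ref{lem:upper} is the one used for Rademacher sums in \cite{MS}.

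The main new step is a comparison between an arbitrary network and one isolated agent (Lemma~\ref{lem:compare}). It shows that the total noise in an ergodic network satisfying \eqref{B} is almost surely finite, even if the reinforcement sequences are not square summable and some agents have no influence on the limit.

\subsection*{Structure of the paper}
Section~\ref{sec:sync} states the equivalence between synchronization and ergodicity, and its exact range of validity. Section~\ref{sec:general} treats arbitrary reinforcement sequences. Section~\ref{sec:compl} works out explicit cases. The proofs are in Section~\ref{sec:proofs}.

\section{Almost sure synchronization and ergodicity}\label{sec:sync}

The states $\vzero$ and $\vone$ are absorbing, so necessary conditions require a non-trivial start. The following assumption is in force throughout. None of our sufficient conditions for synchronization uses it.

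\begin{assumption}\label{ass}
There is $n_0$ such that $\PP(\vZ_{n_0}\in(0,1)^N)>0$.
\end{assumption}

A coordinate that enters $(0,1)$ stays there, so the same then holds at all later times. For a constant irreducible matrix, Assumption~\ref{ass} is equivalent to the condition $\PP(\vZ_0\in\{\vzero,\vone\})<1$ of \cite{ACG}. Indeed, if some but not all coordinates equal $0$, then one of them has $p_{n,l}>0$ and can enter $(0,1)$ at the next step. The same applies to coordinates equal to $1$.

For a stochastic matrix $A$ let $\tau(A)=\frac12\max_{i,j}\sum_l|A(i,l)-A(j,l)|$ be its Dobrushin coefficient. It is the operator norm of $A$ on the space $\mathbb R^N/\mathbb R\vone$ normed by $\osc$ (see \cite{Seneta}). So $\tau$ is submultiplicative and at most $1$, and \eqref{E} says that $\tau(A_{n,m})\to0$ for every $m$.

We next identify the only possible common limit. A diagonal extraction from the vectors $N^{-1}\vone^\top A_{b,n}$, as $b\to\infty$, gives probability vectors $\pi_n$ with $\pi_n^\top=\pi_{n+1}^\top A_n$ (Kolmogorov's absolute probabilities). Then $\widetilde Z_n=\pi_n^\top\vZ_n$ is a bounded martingale, and we denote its limit by $Z_\infty$. Since $\widetilde Z_n$ lies between the smallest and the largest inclination, synchronization in either sense is the same as $\vZ_n\to Z_\infty\vone$ in that sense. Under \eqref{E} every row of $A_{n,m}$ converges to $\pi_m^\top$, because $\pi_m^\top$ is a convex combination of these rows. In particular $(\pi_n)_n$ is then unique.

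\begin{theorem}[Common reinforcement sequence]\label{thm:common}
Let $r_{n,l}=r_n$ for all $l$, with $(r_n)_n$ and $(W_n)_n$ arbitrary. The following are equivalent:
\begin{itemize}
\item[(i)] $\vZ_n\to Z_\infty\vone$ almost surely;
\item[(ii)] the system synchronizes in probability;
\item[(iii)] condition \eqref{E} holds.
\end{itemize}
\end{theorem}

The process $(U_n)_n$ is a bounded martingale whose increments have conditional variance $s_n^2U_n(1-U_n)$. Hence
\begin{equation}\label{eq:own}
\sum_ns_n^2U_n(1-U_n)<\infty\qquad\text{almost surely}.
\end{equation}
So \eqref{B} holds for a common sequence, and Theorem~\ref{thm:common} is a special case of the next result.

\begin{theorem}[Agent-dependent reinforcement sequences]\label{thm:main}
If \eqref{B} holds, then \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent for every sequence $(W_n)_n$. The implications \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} hold without \eqref{B}.
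\end{theorem}

The balance condition cannot be weakened.

\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose that $r_{n,1}=s_n$ for all $n$, that $\sum_nr_{n,l}=\infty$ for $l\ge2$, and that \eqref{B} fails. Then there are matrices $W_n$ with strictly positive entries such that \eqref{E} holds, but the system started from $\vZ_0=\frac12\vone$ does not synchronize almost surely.
\end{theorem}

Any two sequences $s_n\le R_n$ that violate \eqref{B} satisfy $\sum_nR_n^2=\infty$. So Theorem~\ref{thm:sharp} applies to $r_{n,1}=s_n$ and $r_{n,l}=R_n$ for $l\ge2$, whatever $N\ge2$ is.

To put \eqref{B} in deterministic form, let
\[
f_n(x)=(1-s_n)x+1-e^{-s_nx}.
\]
This is an increasing concave bijection of $[0,\infty)$. For $\theta>0$ define $\lambda_n=\lambda_n(\theta)$ by $\lambda_0=\theta$ and $f_n(\lambda_{n+1})=\lambda_n$.

\begin{prop}\label{prop:B}
\textup{(a)} If $\sum_ns_n^2<\infty$, then \eqref{B} is equivalent to $\sum_nR_n^2<\infty$.

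\textup{(b)} In general, \eqref{B} is equivalent to
\begin{equation}\tag{B$'$}\label{Bp}
\sum_n\frac{R_n^2}{\lambda_n(\theta)}<\infty\qquad\text{for every }\theta>0 .
\end{equation}

\textup{(c)} Condition \eqref{B} holds if $R_n=O(s_n)$, or if $\sum_nR_n^2<\infty$, or if $\liminf_n\sqrt n\,s_n>0$.
\end{prop}

For example, if $r_{n,l}\asymp n^{-\gamma_l}$, then \eqref{B} holds exactly when all the exponents are at most $1/2$ or all of them exceed $1/2$.

\section{Regimes without the balance condition}\label{sec:general}

In this section the reinforcement sequences are arbitrary. By Theorem~\ref{thm:main} we may restrict ourselves to ergodic systems. Put
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_n\sum_{l\in V}\pi_{n+1,l}^2\,r_{n,l}^2 .
\end{equation}

\subsection{The regime $\Gamma<\infty$}
Let $\ve_1,\dots,\ve_N$ be the standard basis. For integers $0\le a<b$ and $\eps>0$ define
\begin{align*}
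\sigma^2(a,b)&=\sum_{k=a}^{b-1}\sum_{l\in V}r_{k,l}^2\osc(A_{b,k+1}\ve_l)^2,\\
I_\eps(a,b)&=\min\Big\{\sum_{k=a}^{b-1}\|h_k\|_2^2:\ h_k\in[-1,1]^N,\
\osc\Big(\sum_{k=a}^{b-1}A_{b,k+1}D_kh_k\Big)\ge\eps\Big\},
\end{align*}
with $\min\emptyset=\infty$. Thus $I_\eps(a,b)$ is the least energy with which a bounded bias of the actions during $[a,b)$ produces a disagreement of size $\eps$ at time $b$. Consider the conditions
\begin{equation}\tag{Q}\label{Q}
\lim_{n\to\infty}\sigma^2(0,n)=0
\end{equation}
and
\begin{equation}\tag{T}\label{T}
\sum_je^{-I_\eps(a_j,b_j)}<\infty\qquad\text{for all $\eps>0$ and all }a_1<b_1\le a_2<b_2\le\cdots .
\end{equation}

\begin{theorem}[Series test]\label{thm:series}
Assume \eqref{E} and $\Gamma<\infty$. Then $\PP(0<Z_\infty<1)>0$, and:
\begin{itemize}
\item[(a)] the system synchronizes in probability if and only if \eqref{Q} holds;
\item[(b)] the system synchronizes almost surely if and only if \eqref{T} holds. If \eqref{T} fails, then $\limsup_n\osc(\vZ_n)>0$ almost surely on $\{0<Z_\infty<1\}$.
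\end{itemize}
The two ``if'' statements do not require $\Gamma<\infty$.
\end{theorem}

\subsection{The regime $\Gamma=\infty$}\label{sec:dual}
We use a system of particles on $V$ that moves backward in time. In \emph{step $k$}, which leads from time $k+1$ to time $k$, each particle at $l$ is marked with probability $r_{k,l}$. Unmarked particles stay where they are. The marked particles at $l$, if there are any, merge into one particle, which moves to $j$ with probability $P_k(l,j)$. All these choices are independent. A single particle therefore has transition matrix $A_k$ in step $k$.

Start two particles at time $n$, at possibly equal sites. Let $c_{n,m}$ be the largest probability, over the starting sites, that they have not merged by time $m$. The coalescence condition is
\begin{equation}\tag{C}\label{C}
\lim_{n\to\infty}c_{n,m}=0\qquad\text{for every }m .
\end{equation}

\begin{theorem}[Polarized limit]\label{thm:polar}
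Assume \eqref{E} and $\Gamma=\infty$. The system synchronizes in probability if and only if \eqref{C} holds, and then $Z_\infty\in\{0,1\}$ almost surely. Condition \eqref{C} holds whenever $\sum_ns_n^2=\infty$.
\end{theorem}

\begin{example}
Let $R_n=1/2$. Let $s_n=1/2$ if $n$ is a power of $4$, and $s_n=2^{-n-1}$ otherwise. Then $U_n(1-U_n)\ge\frac14\prod_{k<n}(1-s_k)\ge cn^{-1/2}$ for some $c>0$, so \eqref{B} fails. On the other hand $\Gamma\ge N^{-1}\sum_ns_n^2=\infty$. The system given by Theorem~\ref{thm:sharp} therefore synchronizes in probability, toward $0$ or $1$, but not almost surely.
\end{example}

We leave open the problem of finding a deterministic test for almost sure synchronization of an individual network that satisfies \eqref{C} but neither \eqref{B} nor \eqref{T}.

\section{Some complements}\label{sec:compl}

\subsection{Explicit criteria for a common reinforcement sequence}
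Theorem~\ref{thm:common} contains the criterion of \cite{ACG} and extends it to all constant matrices.

\begin{corollary}[Constant, possibly reducible, matrix]\label{cor:const}
Let $W_n=W$ and $r_{n,l}=r_n$. The system synchronizes almost surely if and only if $W^\top$ has exactly one closed communicating class and
\[
\sum_nr_n=\infty\ \text{ if that class is aperiodic},\qquad
\sum_nr_n(1-r_n)=\infty\ \text{ if it is periodic}.
\]
\end{corollary}

Touri and Nedi\'c \cite{TN} proved that doubly stochastic matrices $A_n$ with diagonal entries bounded away from zero satisfy \eqref{E} if and only if $\sum_n\sum_{i\in S,j\notin S}(A_n(i,j)+A_n(j,i))=\infty$ for every non-empty proper subset $S$ of $V$. Together with Theorem~\ref{thm:common}, this gives the following.

\begin{corollary}[Doubly stochastic matrices]
Let every $W_n$ be doubly stochastic, and let $r_{n,l}=r_n$ with $\sup_nr_n<1$. Join $i$ and $j$ by an edge when $\sum_nr_n(W_n(i,j)+W_n(j,i))=\infty$. The system synchronizes almost surely if and only if the resulting graph is connected.
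\end{corollary}

\subsection{Agents with different time scales}
Here $W_n=W$ is constant and $P=W^\top$.

\begin{prop}\label{prop:root}
Suppose that state $1$ is accessible from every state of the chain $P$, and put $\rho_n=\min_{l\ne1}r_{n,l}$. Assume that $\sum_n\rho_n=\infty$, $r_{n,1}=O(\rho_n)$ and $\sup_nr_{n,1}<1$. Then \eqref{E} holds. The system synchronizes in probability if $R_n\to0$, and almost surely if $R_n\log n\to0$.
\end{prop}

\begin{corollary}[Power laws]\label{cor:power}
Let $W$ be irreducible and $r_{n,l}=c_l(n+1)^{-\gamma_l}$, where $0<c_l<1$ and $\gamma_1\ge\dots\ge\gamma_N\ge0$. The system synchronizes almost surely if and only if
\[
\gamma_2\le1\qquad\text{and}\qquad(\gamma_N>0\ \text{ or }\ \gamma_1\le1/2).
\]
\end{corollary}

The first example below shows that the logarithm in Proposition~\ref{prop:root} is sharp. The second shows that the criterion of \cite{ACG} cannot be applied agent by agent.

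\begin{example}
Let $N=2$ and let both rows of $P$ be $(1,0)$. Take $r_{n,1}=1/(n+2)$ and $r_{n,2}=c/\log(n+3)$ with $0<c\le1$. Then $\pi_n=\ve_1$ and $\Gamma<\infty$, and the system synchronizes in probability. For large $q$, cut $[2^q,2^{q+1})$ into intervals of length $L=\lceil q/c\rceil$, discarding the remainder. On each of them $\prod_k(1-r_{k,2})\le1/2$, so the choice $h_k=2\eps\ve_2$ gives $I_\eps\le4\eps^2L$ for $\eps\le1/2$. There are $\lfloor2^q/L\rfloor$ such intervals, so \eqref{T} fails for small $\eps$. The system does not synchronize almost surely, however small $c$ is.
\end{example}

\begin{example}
Let $N=3$ and $P(l,l)=P(l,l+1)=1/2$, with indices modulo $3$. Divide time into stages $j=1,2,\dots$ of length $2j\,2^j$. In stage $j$, give reinforcement $2^{-j}$ to the agent $l\equiv j$ and $8^{-j}$ to the other two. The matrix is irreducible and aperiodic, and every agent has $\sum_nr_{n,l}=\infty$ and $\sum_nr_{n,l}^2<\infty$.

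Let $C_l$ be the matrix that replaces coordinate $l$ by coordinate $l+1$. The product of the mean matrices over stage $j$ equals $C_l$, $l\equiv j$, up to an error that is summable in $j$. Since $C_3C_2C_1\ve_2=\vone-\ve_2$, condition \eqref{E} fails. The system does not even synchronize in probability.
\end{example}

\section{Proofs}\label{sec:proofs}

We write $|x|=\sum_l|x_l|$ and $\xi_k=D_k(\vX_{k+1}-\vp_k)$. Then $\vZ_{k+1}=A_k\vZ_k+\xi_k$, so
\begin{equation}\label{eq:var}
\vZ_b=A_{b,a}\vZ_a+S(a,b),\qquad S(a,b)=\sum_{k=a}^{b-1}A_{b,k+1}\xi_k .
\end{equation}
For fixed $b$ and $i,j\in V$ put $t_{k,l}=r_{k,l}\big(A_{b,k+1}(i,l)-A_{b,k+1}(j,l)\big)$. Then
\begin{equation}\label{eq:t}
S(a,b)_i-S(a,b)_j=\sum_{k=a}^{b-1}\sum_lt_{k,l}\,(X_{k+1,l}-p_{k,l}).
\end{equation}
The variables $X_{k+1,l}-p_{k,l}$ are orthogonal to one another and to $\vZ_0$.

\subsection{Necessity of ergodicity, and reduction to blocks}

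\begin{lemma}\label{lem:nec}
Synchronization in probability implies \eqref{E}.
\end{lemma}

\begin{proof}
Let $n>m\ge n_0$ and $l\in V$. By \eqref{eq:var} and orthogonality,
\[
\EE\big[(X_{m+1,l}-p_{m,l})\vZ_n\big]=r_{m,l}\,\EE[p_{m,l}(1-p_{m,l})]\,A_{n,m+1}\ve_l .
\]
The scalar factor on the right is positive by Assumption~\ref{ass}. The oscillation of the left side is at most $\EE[\osc(\vZ_n)]$, which tends to zero. So $\tau(A_{n,m+1})\to0$ for all $m\ge n_0$. Submultiplicativity gives the same for earlier starting times.
\end{proof}

The process $n\mapsto S(a,n)$ is not a martingale, whereas $n\mapsto A_{b,n}S(a,n)$ is one on $[a,b]$. The following deterministic lemma controls processes of the first kind by processes of the second. A collection of integer intervals has \emph{order $q$} if it is the union of at most $q$ families, each consisting of pairwise disjoint intervals.

\begin{lemma}\label{lem:blocks}
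Let $E_m,\dots,E_M$ be real normed spaces of dimension at most $d$, and let $A_n:E_n\to E_{n+1}$ be linear maps of norm at most $1$. For vectors $\xi_k\in E_{k+1}$ define $S(a,b)$ as in \eqref{eq:var}, and put
\[
S^*(a,b)=\max_{a\le n\le b}\Big\|\sum_{k=a}^{n-1}A_{b,k+1}\xi_k\Big\| .
\]
There is a collection $\cI$ of subintervals of $[m,M)$, of order $2d$ and depending only on the spaces and the maps, such that for all $(\xi_k)_k$
\[
\max_{m\le n\le M}\|S(m,n)\|\le\kappa_d\max_{[a,b)\in\cI}S^*(a,b),\qquad \kappa_d=2(3^d-1).
\]
\end{lemma}

\begin{proof}
We use induction on $d$. The cases $d=0$ and $M=m$ are trivial, an empty maximum being $0$. Put $m_0=m$. While $m_j<M$, let $m_{j+1}$ be the first $n\in(m_j,M]$ with $\|A_{n,m_j}\|\le1/2$, or $M$ if there is none. Include in $\cI$ the intervals $[m_j,m_{j+1})$ and the non-empty intervals $[m_j,m_{j+1}-1)$. These form two disjoint families.

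Fix $j$, put $a=m_j$ and $b=m_{j+1}-1$, and suppose that $b>a$. Then $\|A_{b,a}\|>1/2$. Choose a unit vector $y\in E_a$ and a functional $\phi$ of norm one on $E_b$ with $\alpha:=\phi(A_{b,a}y)>1/2$. For $a\le n\le b$ put
\[
y_n=A_{n,a}y,\qquad\phi_n=\phi\circ A_{b,n},\qquad\Pi_nx=x-\alpha^{-1}\phi_n(x)y_n .
\]
Since $\phi_n(y_n)=\alpha$, the map $\Pi_n$ is a projection onto $\ker\phi_n$, a space of dimension at most $d-1$. Moreover $\|\Pi_n\|\le3$ and $\Pi_{n+1}A_n=A_n\Pi_n$. Apply the induction hypothesis to the restrictions of the maps $A_n$ to these kernels, and add the resulting intervals to $\cI$. The intervals added for different $j$ are disjoint, so $\cI$ has order $2d$.

Let $\Sigma$ be the maximum of $S^*$ over $\cI$. Replacing $\xi_k$ by $\Pi_{k+1}\xi_k$ turns $S(a,n)$ into $\Pi_nS(a,n)$ and multiplies each $S^*$ inside $[a,b)$ by at most $3$. Also $|\phi_n(S(a,n))|\le S^*(a,b)$. Hence
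\[
\|S(m_j,n)\|\le(3\kappa_{d-1}+2)\Sigma\qquad(m_j\le n<m_{j+1}),
\]
and this is trivially true when $b=a$. If $m_{j+1}<M$, then $\|S(m,m_{j+1})\|\le\frac12\|S(m,m_j)\|+\Sigma$. So $\|S(m,m_j)\|\le2\Sigma$ whenever $m_j<M$, and $\|S(m,M)\|\le3\Sigma$. Altogether $\|S(m,n)\|\le(3\kappa_{d-1}+4)\Sigma=\kappa_d\Sigma$.
\end{proof}

From now on $S^*$ refers to our system, with the norm $\osc$ on $\mathbb R^N/\mathbb R\vone$.

\begin{lemma}\label{lem:reduction}
Assume \eqref{E}. There is a deterministic collection $\cI$ of finite intervals, of order $2N$, with the following property. If for every $\eps>0$ only finitely many $[a,b)\in\cI$ satisfy $S^*(a,b)>\eps$, then $\osc(\vZ_n)\to0$.
\end{lemma}

\begin{proof}
Choose $0=m_0<m_1<\cdots$ with $\tau(A_{m_{j+1},m_j})\le1/2$. Apply Lemma~\ref{lem:blocks} on each $[m_j,m_{j+1}]$ and take the union of the collections. The hypothesis gives $\delta_j:=\max_{m_j\le n\le m_{j+1}}\osc(S(m_j,n))\to0$. By \eqref{eq:var},
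\[
\osc(\vZ_{m_{j+1}})\le\tfrac12\osc(\vZ_{m_j})+\delta_j,\qquad
\max_{m_j\le n\le m_{j+1}}\osc(\vZ_n)\le\osc(\vZ_{m_j})+\delta_j ,
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:finite}
Assume \eqref{E} and put $q_k=\sum_lr_{k,l}^2\,p_{k,l}(1-p_{k,l})$. Then $\osc(\vZ_n)\to0$ almost surely on $\{\sum_kq_k<\infty\}$.
\end{lemma}

\begin{proof}
Fix $L\in\mathbb N$. Let $\chi_k$ be the indicator of $\{q_0+\dots+q_k\le L\}\in\cF_k$, and define $S_L^*$ like $S^*$ with $\chi_k\xi_k$ in place of $\xi_k$. We have $\EE[\|\xi_k\|_2^2\mid\cF_k]=q_k$ and $\osc(x)^2\le2\|x\|_2^2$, and $\|Ax\|_2^2\le N\|x\|_2^2$ for stochastic $A$. Doob's inequality therefore gives
\[
\EE[S_L^*(a,b)^2]\le8N\sum_{k=a}^{b-1}\EE[\chi_kq_k].
\]
The sum of these bounds over $\cI$ is at most $16N^2L$, so $\sum_{\cI}S_L^*(a,b)^2<\infty$ almost surely. On $\{\sum_kq_k\le L\}$ we have $S_L^*=S^*$, and Lemma~\ref{lem:reduction} applies. Finally let $L\to\infty$.
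\end{proof}

\subsection{Duality and comparison with an isolated agent}
In this subsection $N=1$ is allowed, in which case \eqref{E} is automatic. We use only that $s_n\le r_{n,l}$, and $(R_n)_n$ may be any positive sequence. We write $\widehat\EE$ for expectation in the particle system of Section~\ref{sec:dual}.

For a vector $K$ of particle numbers put $\Phi(z,K)=\prod_l(1-z_l)^{K_l}$. Let $K'$ be the result of applying step $n$ to $K$. Then
\begin{equation}\label{eq:dual}
\EE[\Phi(\vZ_{n+1},K)\mid\cF_n]=\widehat\EE[\Phi(\vZ_n,K')].
\end{equation}
To see this, expand the $K_l$-th power of
\[
1-Z_{n+1,l}=(1-r_{n,l})(1-Z_{n,l})+r_{n,l}(1-X_{n+1,l})
\]
by the binomial formula. Every positive power of $1-X_{n+1,l}$ has conditional mean $\sum_jP_n(l,j)(1-Z_{n,j})$, and different sites are conditionally independent.

Put $H_n(i,j)=\EE[Z_{n,i}(1-Z_{n,j})]$. Start two particles from $i$ and $j$ at time $n$, and let $\eta_k,\eta'_k$ be their positions at time $k$. Iterate \eqref{eq:dual} for the second particle alone and for the pair, and subtract. This gives
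\begin{equation}\label{eq:pair}
H_n(i,j)=\widehat\EE\big[H_m(\eta_m,\eta_m');\ \text{no merger by time }m\big].
\end{equation}
Until they merge, the two particles can be realized as two independent one-particle chains with independent marks. The merger takes place in the first step in which these chains are at the same site and are both marked.

\begin{lemma}\label{lem:coal}
If \eqref{E} holds and $\sum_ns_n^2=\infty$, then \eqref{C} holds.
\end{lemma}

\begin{proof}
Given $m$, choose $m'$ with $T:=\sum_{k=m}^{m'-1}s_k^2\ge1$, and then $n>m'$ with $\tau(A_{n,m'})\le1/2$. Start the two independent chains anywhere at time $n$. For $m\le k<m'$, their laws $\mu,\mu'$ at time $k+1$ satisfy $\sum_l\min(\mu_l,\mu_l')\ge1/2$. By Cauchy--Schwarz they are then at the same site with probability at least $1/(4N)$.

Let $\beta$ be the probability of a merger by time $m$. Decomposing according to the step of the merger, we get
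\[
\beta\ge\sum_{k=m}^{m'-1}s_k^2\Big(\frac1{4N}-\beta\Big)=T\Big(\frac1{4N}-\beta\Big),
\]
so $\beta\ge1/(8N)$. Thus for every $m$ there is $n$ with $c_{n,m}\le1-1/(8N)$. By the Markov property $c_{n,m}\le c_{n,k}\,c_{k,m}$ for $m\le k\le n$, and \eqref{C} follows.
\end{proof}

The bound in the next lemma does not depend on the interaction matrices.

\begin{lemma}\label{lem:compare}
If \eqref{Bp} holds, then for every $m$
\[
\PP\Big(\sum_nR_n^2|\vZ_n|=\infty\ \Big|\ \cF_m\Big)\le N|\vZ_m| .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar supersolution.} Fix $\theta>0$. Put $a_n=cR_n^2$, with $c>0$ so small that $\sum_na_n/\lambda_n\le1$, and let
\[
v_n=\lambda_n\Big(1+\sum_{k\ge n}\frac{a_k}{\lambda_k}\Big)\le2\lambda_n .
\]
By concavity $f_n(ux)\le uf_n(x)$ for $u\ge1$. Since $f_n(\lambda_{n+1})=\lambda_n$, we obtain
\begin{equation}\label{eq:super}
a_n+f_n(v_{n+1})\le v_n .
\end{equation}

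\emph{Step 2: particles with immigration.} Fix $M\ge m$ and start with no particles at time $M+1$. For $n=M,\dots,m$, perform step $n$ and then add, independently at each site, a Poisson number of particles with mean $a_n$. Call the resulting configuration $K_n$. For such a Poisson variable $\nu$ we have $\widehat\EE[(1-z)^\nu]=e^{-a_nz}$. So iterating \eqref{eq:dual} gives
\begin{equation}\label{eq:laplace}
\EE\Big[\exp\Big(-\sum_{n=m}^Ma_n|\vZ_n|\Big)\ \Big|\ \cF_m\Big]
=\widehat\EE[\Phi(\vZ_m,K_m)]\ge1-|\vZ_m|\,\widehat\EE|K_m| .
\end{equation}

\emph{Step 3: the mean number of particles.} If $k$ particles at one site are marked with probability $r$ each, the mean number left after merging is
\[
g_r(k)=(1-r)k+1-(1-r)^k .
\]
For each integer $k\ge0$ this is non-increasing in $r$. For each $r$ it is increasing and concave in the real variable $k\ge0$. By Jensen's inequality, $x_n=\widehat\EE|K_n|/N$ satisfies
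\[
x_n\le a_n+g_{s_n}(x_{n+1}).
\]
For $0<s<1$ and $v\ge0$, the bound $1-s\ge e^{-s/(1-s)}$ and the concavity of $u\mapsto1-e^{-u}$ give
\[
(1-s)\big(1-(1-s)^v\big)\le(1-s)\big(1-e^{-sv/(1-s)}\big)\le1-e^{-sv}.
\]
Since $g_s(1+v)=1+(1-s)v+(1-s)(1-(1-s)^v)$, it follows that $g_{s_n}(1+v)\le1+f_n(v)$. By \eqref{eq:super} and backward induction from $x_{M+1}=0$, we conclude that $x_m\le1+v_m\le1+2\lambda_m(\theta)$.

Letting $M\to\infty$ in \eqref{eq:laplace}, we see that the probability in the statement is at most $N(1+2\lambda_m(\theta))|\vZ_m|$. Finally $\lambda_m(\theta)\to0$ as $\theta\to0$.
\end{proof}

\begin{lemma}\label{lem:noise}
If \eqref{E} and \eqref{Bp} hold, then $\sum_nR_n^2\min(|\vZ_n|,|\vone-\vZ_n|)<\infty$ almost surely.
\end{lemma}

\begin{proof}
Suppose first that $\sum_ns_n^2<\infty$, and put $u_n=\prod_{k\ge n}(1-s_k^2/2)\in(0,1]$. Since $f_n(x)\ge x-s_n^2x^2/2$, we have $f_n(u_{n+1})\ge u_n$. By induction $\lambda_n(u_0)\le u_n\le1$. So \eqref{Bp} gives $\sum_nR_n^2<\infty$, which suffices.

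Suppose now that $\sum_ns_n^2=\infty$. By \eqref{eq:pair} and Lemma~\ref{lem:coal},
\[
\EE\big[|\vZ_n|\,|\vone-\vZ_n|\big]\le N^2c_{n,0}\to0 .
\]
By Fatou's lemma, almost surely $\liminf_n|\vZ_n|=0$ or $\liminf_n|\vone-\vZ_n|=0$. By L\'evy's zero--one law, the conditional probabilities in Lemma~\ref{lem:compare} converge to the indicator of $\{\sum_nR_n^2|\vZ_n|=\infty\}$. Hence $\sum_nR_n^2|\vZ_n|<\infty$ almost surely on $\{\liminf_n|\vZ_n|=0\}$. The process $\vone-\vZ_n$ also obeys \eqref{eq:model}, so the other case is symmetric.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sec:sync}}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
(a) We have $\EE[U_n(1-U_n)]=\frac14\prod_{k<n}(1-s_k^2)$. If $\sum_ns_n^2<\infty$, the limit $U_\infty$ therefore lies in $(0,1)$ with positive probability, and (a) follows.

For the other parts put $\psi(t)=t-1+e^{-t}$. This function is increasing on $[0,\infty)$ and satisfies $\psi(t)\ge\frac13\min(t,t^2)$. By definition,
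\begin{equation}\label{eq:psi}
\lambda_{n+1}-\lambda_n=\psi(s_n\lambda_{n+1})\ge\psi(s_n\lambda_n)\ge\psi(s_n\theta).
\end{equation}

(b) Lemma~\ref{lem:noise} with $N=1$ shows that \eqref{Bp} implies \eqref{B}. Conversely, assume \eqref{B}, and suppose that $\sum_nR_n^2/\lambda_n=\infty$ for some $\theta$. In the filtration of the isolated agent,
\[
\EE[e^{-\lambda_{n+1}U_{n+1}}\mid\cF_n]
=e^{-(1-s_n)\lambda_{n+1}U_n}\big(1-U_n(1-e^{-s_n\lambda_{n+1}})\big)\le e^{-\lambda_nU_n}.
\]
So $e^{-\lambda_nU_n}$ is a bounded supermartingale. On $\{U_\infty<1\}$, condition \eqref{B} gives $\sum_nR_n^2U_n<\infty$. This forces $\liminf_n\lambda_nU_n=0$, so the supermartingale tends to $1$ on that event. Hence
\[
e^{-\lambda_mU_m}\ge\PP(U_\infty<1\mid\cF_m)\ge1-U_m .
\]
With positive probability $0<U_m\le1/2$, and so $\lambda_m\le2\log2$ for every $m$. Then \eqref{eq:psi} gives $\sum_ns_n^2<\infty$, and (a) gives $\sum_nR_n^2<\infty$. Since $\lambda_n\ge\theta$, this is a contradiction.

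(c) The first case follows from \eqref{eq:own} and the second is obvious. In the third, choose $c>0$ such that $u_n:=cn^{-1/2}\le s_n$ for large $n$. For such $n$, \eqref{eq:psi} gives
\[
\frac1{\lambda_{n+1}}\le\frac1{\lambda_n}-\frac{u_n^2}4\quad\text{if }u_n\lambda_n\le1,
\qquad
\lambda_{n+1}\ge\Big(1+\frac{u_n}3\Big)\lambda_n\quad\text{if }u_n\lambda_n\ge1 .
\]
As $\sum_nu_n^2=\infty$, the inequality $u_n\lambda_n\ge1$ holds infinitely often. For large $n$ we have $(1+u_n/3)u_{n+1}\ge u_n$, so it holds from some time on. Thus $\lambda_n\ge e^{c'\sqrt n}$ for some $c'>0$ and all large $n$, and \eqref{Bp} holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:common} and~\ref{thm:main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:nec}. Assume \eqref{E} and \eqref{B}. We have
\[
q_n\le NR_n^2\min(|\vZ_n|,|\vone-\vZ_n|).
\]
By Proposition~\ref{prop:B}(b) and Lemma~\ref{lem:noise}, $\sum_nq_n<\infty$ almost surely. Lemma~\ref{lem:finite} now gives (i).
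\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the network.} Since $R_n^2\le\sum_lr_{n,l}^2$, there is an agent $l$ such that $\sum_nr_{n,l}^2U_n(1-U_n)=\infty$ with positive probability. By \eqref{eq:own} $l\ne1$, so we may take $l=2$. Put $w_n=r_{n,2}/3$ and $\beta_n=r_{n,2}^2/3$, and note that $\sum_n\beta_n=\infty$. Let the second row of $P_n$ be $w_n\ve_1^\top+(1-w_n)\ve_2^\top$, and let all other rows be $\ve_1^\top$.

Then $1-A_{n,m}(l,1)$ equals $0$ for $l=1$, $\prod_{k=m}^{n-1}(1-\beta_k)$ for $l=2$, and $\prod_{k=m}^{n-1}(1-r_{k,l})$ for $l\ge3$. So \eqref{E} holds. No other agent influences agent $1$, and we may identify $Z_{n,1}$ with $U_n$.

\emph{Step 2: failure of synchronization.} Put $Y_n=Z_{n,2}$, $d_n=Y_n-U_n$ and
\[
J_n=U_n(1-Y_n)+Y_n(1-U_n)=d_n^2+U_n(1-U_n)+Y_n(1-Y_n).
\]
Note that $J_n\ge|d_n|$, and that $p_{n,2}(1-p_{n,2})\ge\frac23Y_n(1-Y_n)$ by concavity. Using $\EE[Y_{n+1}\mid\cF_n]=Y_n-\beta_nd_n$ and conditional independence, we find
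\begin{align*}
\EE[J_{n+1}-J_n\mid\cF_n]&=-\beta_nd_n(1-2U_n)=\beta_n\big(U_n(1-U_n)-Y_n(1-Y_n)-d_n^2\big),\\
\EE[d_{n+1}^2-d_n^2\mid\cF_n]&\ge-2\beta_nd_n^2+3\beta_n\,p_{n,2}(1-p_{n,2})\ge2\beta_n\big(Y_n(1-Y_n)-d_n^2\big).
\end{align*}
So the bounded process $J_n+d_n^2$ has drift at least $\beta_n(J_n-4d_n^2)$. When $|d_n|\le1/8$, this is at least $\beta_nJ_n/2\ge\beta_nU_n(1-U_n)/2$.

Consider the event on which $d_n\to0$ and $\sum_n\beta_nU_n(1-U_n)=\infty$. There the compensator of $J_n+d_n^2$ tends to $+\infty$, so its martingale part tends to $-\infty$. For a martingale with bounded increments this has probability zero. Hence $\PP(d_n\not\to0)>0$.

\emph{Step 3: positive entries.} Let $\eps_n=2^{-n-1}$ and $P_n'=(1-\eps_n)P_n+\eps_nN^{-1}\vone\vone^\top$. For $m\le m'\le n$ the new mean matrices satisfy
\[
\tau(A'_{n,m})\le\tau(A'_{n,m'})\le\tau(A_{n,m'})+2\sum_{k\ge m'}\eps_k ,
\]
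so \eqref{E} still holds. Every finite sequence of actions has at least $c=\prod_n(1-\eps_n)^N>0$ times its former probability. Thus the new law of the actions dominates $c$ times the old one. The inclinations are the same functions of the actions as before, so $d_n\not\to0$ still has positive probability.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sec:general}}
We first bound the probability of a deviation within one interval from above and from below.

\begin{lemma}\label{lem:upper}
For $a<b$ and $\eps>0$ we have $\PP(S^*(a,b)>2\eps)\le N^2e^{-2I_\eps(a,b)}$.
\end{lemma}

\begin{proof}
Let $0<L<I_\eps(a,b)$, fix $i,j$, and let $t=(t_{k,l})$ be as in \eqref{eq:t}. By the definition of $I_\eps$, we have $\langle t,h\rangle\le\eps$ whenever $\max(\|h\|_\infty,L^{-1/2}\|h\|_2)\le1$. The dual of a maximum of two norms is the infimal convolution of their duals. So $t=t'+t''$ with $\|t'\|_1+\sqrt L\,\|t''\|_2\le\eps$.

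The part $t'$ contributes at most $\eps$ to every partial sum over $k$ in \eqref{eq:t}. By conditional independence and the maximal form of the Azuma--Hoeffding inequality, the probability that $t''$ contributes more than $\eps$ to some partial sum is at most $\exp(-2\eps^2/\|t''\|_2^2)\le e^{-2L}$. Sum over $i,j$ and let $L\uparrow I_\eps(a,b)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $0<\eps\le1$, $0<\delta<1/2$ and $u=\delta\eps/12$. Let $F(a,b)$ be the event that $\vZ_k\notin[\delta,1-\delta]^N$ for some $k\in[a,b)$, or that $\osc(\vZ_a)+\osc(\vZ_b)>u\eps/2$. Then
\[
\PP(F(a,b)\mid\cF_a)\ge2^{-6/(u\eps)}\,e^{-I_\eps(a,b)} .
\]
\end{lemma}

\begin{proof}
By the Markov property we may fix $\vZ_a$. Write $F=F(a,b)$, and assume that $I=I_\eps(a,b)$ is finite. Choose a minimizing $h$, and $i,j$ with $\langle t,h\rangle\ge\eps$. After changing signs in $h$ we may assume that $t_{k,l}h_{k,l}\ge0$ for all $k,l$.

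Let $\chi_k$ be the indicator of $\{\vZ_k\in[\delta,1-\delta]^N\}$. Define a new law $\mathbb Q$ for $\vX_{a+1},\dots,\vX_b$ by replacing the success probabilities $p_{k,l}$ with $p_{k,l}+u\chi_kh_{k,l}$. The relative entropy of Bernoulli$(p+x)$ with respect to Bernoulli$(p)$ is at most $x^2/(p(1-p))$. By the chain rule, the relative entropy $\mathcal H$ of $\mathbb Q$ with respect to $\PP$ is at most $2u^2I/\delta$.

Let $Y$ be the variable in \eqref{eq:t}. By \eqref{eq:var}, $Y\le\osc(\vZ_a)+\osc(\vZ_b)\le2$. Outside $F$, all $\chi_k$ equal $1$ and $Y\le u\eps/2$. Therefore
\[
u\eps\,(1-\mathbb Q(F))\le u\sum_{k,l}t_{k,l}h_{k,l}\,\mathbb Q(\chi_k=1)
=\EE_{\mathbb Q}[Y]\le\frac{u\eps}2+2\,\mathbb Q(F),
\]
which gives $\mathbb Q(F)\ge u\eps/6$. The entropy inequality $\mathbb Q(F)\log(1/\PP(F))\le\mathcal H+\log2$ now yields
\[
\log\frac1{\PP(F)}\le\frac{12uI}{\delta\eps}+\frac{6\log2}{u\eps}=I+\frac{6\log2}{u\eps}.\qedhere
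\]
\end{proof}

In the next two proofs we put $\zeta=\EE[Z_\infty(1-Z_\infty)]$. If the system synchronizes in probability, bounded convergence gives
\begin{equation}\label{eq:zeta}
\EE[p_{n,l}(1-p_{n,l})]\to\zeta\quad\text{and}\quad H_n(i,j)\to\zeta\qquad\text{for all }l,i,j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Choose $m\ge n_0$ such that the terms of $\Gamma$ with index at least $m$ sum to at most $1/2$. Start two independent chains at time $n>m$, each with law $\pi_n$. At time $k+1$ each has law $\pi_{k+1}$, so the probability of a merger by time $m$ is at most $1/2$. By \eqref{eq:pair} and Assumption~\ref{ass},
\[
\EE[\widetilde Z_n(1-\widetilde Z_n)]\ge\tfrac12\min_{i,j}H_m(i,j)>0 .
\]
Hence $\zeta>0$, that is, $\PP(0<Z_\infty<1)>0$.

(a) By \eqref{eq:var}, \eqref{eq:t} with $a=0$ and $b=n$, and \eqref{E},
\[
\EE[(Z_{n,i}-Z_{n,j})^2]=\sum_{k<n}\sum_lt_{k,l}^2\,\EE[p_{k,l}(1-p_{k,l})]+o(1).
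\]
The sum is at most $\sigma^2(0,n)$, so \eqref{Q} is sufficient. Conversely, suppose that the left side tends to zero for all $i,j$. By \eqref{eq:zeta}, the expectations on the right exceed $\zeta/2$ for all but finitely many $k$. For each fixed $k$, \eqref{E} gives $t_{k,l}\to0$ as $n\to\infty$. Hence $\sum_{k<n}\sum_lt_{k,l}^2\to0$. Summing over $i,j$ gives \eqref{Q}.

(b) Assume \eqref{T}. Apply it to each of the disjoint families that make up the collection $\cI$ of Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:upper}, $\sum_{\cI}\PP(S^*(a,b)>2\eps)<\infty$ for every $\eps>0$. The Borel--Cantelli lemma and Lemma~\ref{lem:reduction} give almost sure synchronization.

Now suppose that the series in \eqref{T} diverges for some $\eps$ and some intervals $[a_j,b_j)$. Since $I_\eps$ is non-decreasing in $\eps$, we may take $\eps\le1$. By Lemma~\ref{lem:lower} and the conditional Borel--Cantelli lemma, almost surely, for every rational $\delta\in(0,1/2)$, the event $F(a_j,b_j)$ occurs for infinitely many $j$. But if $\osc(\vZ_n)\to0$ and $\delta<Z_\infty<1-\delta$, it occurs only finitely often. Hence $\PP(\osc(\vZ_n)\to0,\ 0<Z_\infty<1)=0$.
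\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
If \eqref{C} holds, then by \eqref{eq:pair}
\[
\EE|Z_{n,i}-Z_{n,j}|\le H_n(i,j)+H_n(j,i)\le2c_{n,0}\to0 .
\]
Conversely, assume synchronization in probability. Since $(\widetilde Z_n)_n$ is a bounded martingale,
\[
\sum_n\sum_l\pi_{n+1,l}^2r_{n,l}^2\,\EE[p_{n,l}(1-p_{n,l})]
=\sum_n\EE[(\widetilde Z_{n+1}-\widetilde Z_n)^2]<\infty .
\]
As $\Gamma=\infty$, \eqref{eq:zeta} forces $\zeta=0$. So $Z_\infty\in\{0,1\}$ almost surely, and $H_n(i,j)\to0$. By \eqref{eq:pair}, $\max_{i,j}H_n(i,j)\ge c_{n,m}\min_{i,j}H_m(i,j)$, and the minimum is positive for $m\ge n_0$. Since $c_{n,m}$ is non-decreasing in $m$, \eqref{C} follows. The last assertion is Lemma~\ref{lem:coal}.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sec:compl}}
We use twice the following observation. \emph{If two agents have summable reinforcement sequences, then \eqref{E} fails.} Indeed, for large $m$ both satisfy $A_{n,m}(l,l)\ge\prod_{k\ge m}(1-r_{k,l})\ge3/4$, so $\tau(A_{n,m})\ge1/2$ for all $n$.

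\begin{proof}[Proof of Corollary~\ref{cor:const}]
By Theorem~\ref{thm:common} we have to decide \eqref{E}, and we may assume that $\sum_nr_n=\infty$. The matrix $P=W^\top$ acts on $\mathbb C^N/\mathbb C\vone$ with bounded powers. So this space is the direct sum of eigenspaces with eigenvalues of modulus one and of an invariant subspace on which $\|P\|<1$ in a suitable norm.

On the latter subspace $\|A_n\|\le1-r_n(1-\|P\|)$, so $A_{n,m}\to0$. On an eigenspace with eigenvalue $\mu$, $|\mu|=1$, the matrix $A_n$ acts as a scalar of squared modulus $1-2r_n(1-r_n)(1-\operatorname{Re}\mu)$, as computed in \cite{ACG}. There $A_{n,m}\to0$ for all $m$ if and only if $\mu\ne1$ and $\sum_nr_n(1-r_n)=\infty$.

The eigenvalue $1$ occurs on the quotient exactly when $P$ has at least two closed classes. If there is only one, other eigenvalues of modulus one occur exactly when it is periodic.
\end{proof}

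\begin{proof}[Proof of Proposition~\ref{prop:root}]
Let $g_l$ be the mean time that the chain $P$ needs to reach state $1$ from $l$, with $g_1=0$, and let $G=\max_lg_l$. Then $(g-Pg)_l=1$ for $l\ne1$, and $(g-Pg)_1\ge-G$. Hence, coordinatewise,
\begin{equation}\label{eq:g}
g-A_kg=D_k(g-Pg)\ge D_k\vone-(G+1)r_{k,1}\ve_1 .
\end{equation}
Cut time into blocks $[m_j,m_{j+1})$ on which $\sum_k\rho_k\in[2G,2G+1]$. On each block $\sum_kr_{k,1}\le C$ and $\prod_k(1-r_{k,1})\ge c$, with constants $C,c>0$ that do not depend on $j$.

Run one particle backward through a block. Until it visits state $1$, the value of $g$ at its position decreases in mean by at least $\rho_k$ in step $k$. By optional stopping, the probability of no visit is at most $G/(2G)=1/2$. After a visit, the particle stays at $1$ for the rest of the block with probability at least $c$. So $\tau(A_{m_{j+1},m_j})\le1-c/2$, and \eqref{E} holds.

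Let $m_j<b'\le m_{j+1}$. Multiplying \eqref{eq:g} by $A_{b',k+1}$ and telescoping gives
\[
\sum_{k=m_j}^{b'-1}A_{b',k+1}D_k\vone\le\big(G+(G+1)C\big)\vone .
\]
For $b>m_j$ take $b'=\min(b,m_{j+1})$. For $m_j\le k<b'$ we have $\osc(A_{b,k+1}\ve_l)\le\tau(A_{b,b'})\,\vone^\top A_{b',k+1}\ve_l$. Summing a geometric series over the blocks, we get
\[
L:=\sup_b\sum_{k<b}\sum_lr_{k,l}\osc(A_{b,k+1}\ve_l)<\infty .
\]
Therefore $\sigma^2(a,b)\le L\sup_{k\ge a}R_k$. If $R_n\to0$, this bound and \eqref{E} give \eqref{Q}. By Cauchy--Schwarz, $I_\eps(a,b)\ge\eps^2/\sigma^2(a,b)$. If $R_n\log n\to0$, this is at least $2\log a$ for large $a$, and \eqref{T} holds. Theorem~\ref{thm:series} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
If $\gamma_2>1$, two sequences are summable and \eqref{E} fails. Let $\gamma_2\le1$. Then Proposition~\ref{prop:root} gives \eqref{E}, and it gives almost sure synchronization if $\gamma_N>0$. If $\gamma_1\le1/2$, the same conclusion follows from Proposition~\ref{prop:B}(c) and Theorem~\ref{thm:main}.

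There remains the case $\gamma_N=0$, $\gamma_1>1/2$. Here $\sigma^2(0,n)\ge r_{n-1,N}^2=c_N^2$, so \eqref{Q} fails. By Theorem~\ref{thm:series} it is enough to show that $\Gamma<\infty$. Put
\[
F=\{l:\gamma_l\le1/2\},\qquad\gamma=\min_{l\notin F}\gamma_l>1/2,\qquad\delta_k=(k+1)^{-\gamma}.
\]
Then $r_{k,l}\le\delta_k$ for $l\notin F$. By irreducibility, the restriction $P_F$ of $P$ to $F$ has spectral radius less than one. So $u^\top=\vone^\top(I-P_F)^{-1}$ is positive and satisfies $\sum_{i\in F}u_iP(i,l)=u_l-1$. For $l\in F$, the sequence $y_{k,l}=u_l\delta_k/r_{k,l}$ is decreasing in $k$.

Fix $b$ and let $x_{k,l}=A_{b,k}(1,l)$. We claim that $x_{k+1,l}\le y_{k,l}$ for all $l\in F$ and $k<b$. This holds for $k=b-1$, because $1\notin F$. If it holds for some $k\ge1$, then for $l\in F$
\begin{align*}
x_{k,l}&=(1-r_{k,l})x_{k+1,l}+\sum_{i\in V}x_{k+1,i}\,r_{k,i}P(i,l)\\
&\le y_{k,l}-u_l\delta_k+(u_l-1)\delta_k+\delta_k=y_{k,l}\le y_{k-1,l},
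\end{align*}
which proves the claim. Letting $b\to\infty$ gives $\pi_{k+1,l}r_{k,l}\le u_l\delta_k$ for $l\in F$. Since $\sum_k\delta_k^2<\infty$, we conclude that $\Gamma<\infty$.
\end{proof}

\end{document}
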